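\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assume}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal growth estimates and resurgence for\\ Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dyson-Schwinger equations determine the Green functions of a theory from the Mellin transforms of its primitive graphs. Kreimer and Yeats showed that a Lipatov bound passes from the primitives to the anomalous dimensions in a reduced form of these equations. We treat the single scale equations before any reduction, allowing systems, infinitely many primitives, any number of insertion places, and arbitrary signs. The Borel transforms of the anomalous dimensions have radius of convergence at least
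\[
 \min\Big\{\frac{R}{|b_1|},\ \inf_{0\le \ell<1/|b_1|}\big(R\ell+A(\ell)\big)\Big\},
\]
where $b_1$ is the first coefficient of the $\beta$-function, $R$ measures the analyticity of the Mellin transforms, and $A(\ell)$ is the instanton radius of the primitives weighted by their leading logarithms. This bound is best possible.

Next, for finitely many primitives given by massless Feynman integrals without subdivergences, we prove that the solution is resurgent, with singularities on all sheets confined to $b_1^{-1}\Z$.

Finally, we give a growth condition which implies Borel summability, and a one loop Feynman integral for which summability fails in a half plane of directions.
\end{abstract}

\section{Introduction}

In a renormalizable theory the Feynman graphs are built by inserting primitive graphs into one another, and the Dyson-Schwinger equations express this for the Green functions. Their series solutions are expected to diverge for two reasons. There are factorially many primitives, which gives the instanton singularities of the Borel transform. Repeated insertion also produces high powers of logarithms, which gives the renormalons. 't~Hooft \cite{tH} and Parisi \cite{Pa} predicted that the renormalons lie at integer multiples of $1/b_1$, where $\beta(x)=b_1x^2+\cdots$.

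The main theorem of Yeats' thesis \cite{Y}, obtained with Kreimer \cite{KY}, makes this precise for a system of first order differential equations to which the Dyson-Schwinger equations can be reduced. The input to that system is a series $P$. If the Borel transform of $P$ has radius $A$, then those of the anomalous dimensions have radius at least $\min\{A,1/|b_1|\}$, with equality under positivity assumptions. However, the reductions construct $P$ order by order along with the solution, and they give no estimate for $P$ in terms of the original primitives.

Our aim is to obtain the growth of the solution, and then the singularities of its Borel transform, directly from the Mellin transforms of the primitives.

Section \ref{background} sets up the equations. They are those of \cite[Chapter 3]{Y}, written in the manner of Olson-Harris and Yeats \cite{OHY}, who solve them as formal series by extending the tubing expansion of \cite{tubings}.

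Section \ref{radius} finds the optimal radius (Theorem \ref{radius thm}). With one insertion place per primitive it is $\min\{A,R/|b_1|\}$, and the system of \cite{KY,Y} is the special case of geometric series Mellin transforms. With several insertion places this simple formula is false in general (Example \ref{mixed}). As in \cite{Y}, the Lipatov bound for the primitives is a hypothesis. For estimates in massive $\phi^4$ theory by constructive methods see \cite{DFR}.

Section \ref{beyond} leaves the disc of convergence. Theorem \ref{resurgence thm} confirms the predicted location of the renormalons, on every sheet, for any finite set of primitives with the poles of massless Feynman integrals. Rational Mellin transforms in one variable lead to differential equations. The general theory of resurgence \cite{Ec,Co,Kam} is available for such equations, and detailed studies are in \cite{BD,BDM,BDY}. For several insertion places the closest work concerns the one loop equation of the Wess-Zumino model. Bellon and Clavier \cite{BC1} wrote it in the Borel plane and located its singularities. Clavier \cite{Cl}, starting from the resurgence of the anomalous dimension, went on to the resurgence and resummation of the two point function. Proofs of resurgence for nonlinear equations usually estimate iterated convolutions \cite{KS,Kam}. We instead solve the equation separately on each of a family of paths and use holomorphic dependence on the path.

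Section \ref{summation} proves Borel summability under a growth condition on the Mellin transforms (Theorem \ref{summation thm}). Section \ref{examples} gives two examples. The second shows that even for Feynman integrals the solution need not be summable in all nonreal directions.

\section{Background}\label{background}

\subsection{Series}

The Borel transform of $f=\sum_{n\ge0}f_nx^n$ is $\hat f(\zeta)=\sum_{n\ge1}f_n\zeta^{n-1}/(n-1)!$. Writing $\vartheta=x^2\partial_x$ we have
\[
 \widehat{\vartheta f}=\zeta\hat f,\qquad
 \widehat{fg}=f_0\hat g+g_0\hat f+\int_0^\zeta\hat f(\zeta-\xi)\hat g(\xi)\,d\xi .
\]
We write $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{definition}
The \emph{Borel radius} of $f$ is the radius of convergence of $\hat f$. For a vector of series it is the smallest of the radii of the components. Suppose it is positive, that is, $f$ is Gevrey-1. Then $f$ is \emph{$\Omega$-resurgent} if $\hat f$ continues analytically along every path which starts near $0$ and avoids $\Omega$. It is \emph{Borel summable in the direction $\theta$} if $\hat f$ continues, with at most exponential growth, to an open sector containing the ray $\arg\zeta=\theta$.
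\end{definition}

\subsection{Setup}

The Green functions $G^j(x,L)$ are indexed by a finite set $\cR$. For $\mu\in\C^\cR$ put $G_\mu=\prod_j(G^j)^{\mu_j}$ and $|\mu|=\sum_j|\mu_j|$, and let $\one_j$ be the $j$th unit vector. Fix $s\in\C^\cR$; the invariant charge is $G_s$.

The primitives form a set $\cP=\bigsqcup_{j\in\cR}\cP_j$. A primitive $p$ has a loop number $k_p\ge1$, and there are finitely many primitives with each loop number. It has insertion places $e=1,\dots,m_p$, and the place $e$ receives $G_{\mu_{p,e}}$. We require, for some constant $K>0$, that
\begin{equation}\label{exponents}
 \sum_e\mu_{p,e}=\one_j+k_ps\quad(p\in\cP_j),\qquad \sum_e|\mu_{p,e}|\le Kk_p .
\end{equation}
Put $\sigma=\rho_1+\dots+\rho_{m_p}$. The Mellin transform of $p$ is $F_p=H_p/\sigma$, where $H_p(\rho)=\sum_\alpha h_{p,\alpha}\rho^\alpha$ is holomorphic near $0$. The Dyson-Schwinger equations are
\begin{equation}\label{dse}
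 G^j(x,L)=1+\sum_{p\in\cP_j}x^{k_p}\prod_eG_{\mu_{p,e}}(x,\partial_{\rho_e})\,(e^{L\sigma}-1)F_p(\rho)\Big|_{\rho=0}.
\end{equation}
They have a unique solution in $\C[L][[x]]$. The equations of \cite[Section 3.3]{Y} take this form after changing the signs of $\rho$ and $s$ and absorbing a sign into $F_p$. Differentiating shows that \eqref{dse} is equivalent to $G^j(x,0)=1$ together with
\begin{equation}\label{dse2}
 \partial_LG^j=\sum_{p\in\cP_j}x^{k_p}H_p(\partial_{L_1},\dots,\partial_{L_{m_p}})\prod_eG_{\mu_{p,e}}(x,L+L_e)\Big|_{L_e=0}.
\end{equation}
The anomalous dimensions are $\gamma^j=\partial_LG^j|_{L=0}$, and $\beta=x\,s\cdot\gamma$. We write $\gamma=xy$. The constant term $y_0$ of $y$ is given by $y_0^j=\sum H_p(0)$, summed over the one loop primitives in $\cP_j$, and $b_1=s\cdot y_0$.

\subsection{The recursion for the anomalous dimensions}

For an arbitrary $y\in\C[[x]]^\cR$ put $\gamma=xy$, $\beta=x\,s\cdot\gamma$, and
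\begin{equation}\label{Psi}
 T_\mu=(s\cdot y)\vartheta+x\,\mu\cdot y,\qquad
 \Psi(y)^j=\sum_{p\in\cP_j}x^{k_p-1}\sum_\alpha h_{p,\alpha}\prod_e\big(T_{\mu_{p,e}}^{\alpha_e}1\big).
\end{equation}
The coefficient of $x^n$ in $\Psi(y)$ involves only lower coefficients of $y$. So $\Psi$ has a unique fixed point, and its iterates starting from $y_0$ converge to it coefficientwise.

Let $\bar x(L)=e^{L\beta\partial_x}x$ be the running coupling and let $U_\mu(x,L)=\exp\int_0^L\mu\cdot\gamma(\bar x(L'))\,dL'$. Then $U_{\mu+\mu'}=U_\mu U_{\mu'}$ and $\bar x=xU_s$. Since $\bar x$ is a flow,
\begin{equation}\label{flow}
 U_\mu(x,L+L')=U_\mu(x,L)\,U_\mu(\bar x(L),L'),\qquad e^{LT_\mu}f=U_\mu(x,L)\,f(\bar x(L)).
\end{equation}
In particular the inner sum in \eqref{Psi} is $H_p(\partial_{L_1},\dots)\prod_eU_{\mu_{p,e}}(x,L_e)|_{L_e=0}$. The next lemma is the renormalization group equation of \cite{Y,OHY}.

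\begin{lemma}
If $y$ is the fixed point of $\Psi$, then $G^j=U_{\one_j}$ solves \eqref{dse}, and so $xy$ is the vector of anomalous dimensions.
\end{lemma}

\begin{proof}
In $\gamma^j=x\Psi(y)^j$ substitute $\bar x(L)$ for $x$ and multiply by $U_{\one_j}(x,L)$. The left side becomes $\partial_LU_{\one_j}$. By \eqref{exponents} we have $U_{\one_j}\bar x^{k_p}=x^{k_p}\prod_eU_{\mu_{p,e}}$, so by \eqref{flow} the right side becomes that of \eqref{dse2}.
\end{proof}

\section{The radius of convergence}\label{radius}

\begin{assume}\label{bound}
There are $R>0$ and $M_p\ge0$ such that $|\partial^\alpha H_p(0)|\le M_p\,|\alpha|!\,R^{-|\alpha|}$ for all $p$ and $\alpha$.
\end{assume}

If $H_p=\int e^{\rho\cdot v}\,d\mathfrak m(v)$, with the $v_e$ thought of as logarithms of internal momenta, then one may take $M_p=\int e^{R\max_e|v_e|}\,d|\mathfrak m|$. For finitely many primitives the assumption always holds for small $R$, by Cauchy's estimates.

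\begin{definition}
Let $b=|b_1|$, with $1/b=\infty$ if $b=0$. Put $c_{p,e}=\mu_{p,e}\cdot y_0$ and $c^{(n)}=c(c+b_1)\cdots(c+(n-1)b_1)$. Define
\[
 \Phi_p(\ell)=\sum_n\Phi_{p,n}\ell^n=\prod_e\sum_{n\ge0}\big|c_{p,e}^{(n)}\big|\frac{\ell^n}{n!},\qquad
 \mathbf M(\ell,t)=\sum_pM_p\Phi_p(\ell)\frac{t^{k_p}}{k_p!}.
\]
For $0\le\ell<1/b$ let $A(\ell)\in[0,\infty]$ be the radius of convergence of $\mathbf M(\ell,t)$ in $t$. Put $A=A(0)$ and
\[
 r^*=\min\Big\{\frac Rb,\ \inf_{0\le\ell<1/b}\big(R\ell+A(\ell)\big)\Big\}.
\]
Call the system \emph{nondegenerate} if $b=0$, or if $c_{p,e}/b_1\notin\Z_{\le0}$ for some $p$ with $M_p>0$ and some $e$.
\end{definition}

The series $\sum_nc^{(n)}(xL)^n/n!=(1-b_1xL)^{-c/b_1}$ is the leading log approximation of an inserted Green function, and $\Phi_p$ is the product of the majorants of these series. Thus $r^*$ is computed from the given data without solving the equations. Using $\sum_ec_{p,e}=k_pb_1+y_0^j$ we get, for $b>0$,
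\begin{equation}\label{Phi bounds}
 (1-b\ell)^{-k_p-\operatorname{Re}(y_0^j/b_1)}\le\Phi_p(\ell)\le(1-b\ell)^{-\sum_e|c_{p,e}|/b},
\end{equation}
while $\Phi_p(\ell)=\exp(\ell\sum_e|c_{p,e}|)$ for $b=0$. A Lipatov bound for the primitives means $A>0$. Since $\sum_e|c_{p,e}|=O(k_p)$, it implies $r^*>0$.

\subsection{The upper bound}

By the Euler beta integral, as an identity in $[0,\infty]$,
\begin{equation}\label{beta}
 \mathbf S(r):=\sum_{p,n}M_p\Phi_{p,n}\frac{n!}{R^n}\frac{r^{k_p+n}}{(k_p+n+1)!}
 =\int_0^1\mathbf M\Big(\frac{(1-u)r}{R},ur\Big)\,du .
\end{equation}

\begin{lemma}\label{S radius}
$\mathbf S(r)<\infty$ for $0\le r<r^*$. If the system is nondegenerate then $\mathbf S(r)=\infty$ for $r>r^*$.
\end{lemma}

\begin{proof}
$\mathbf M$ is nondecreasing in each variable. Suppose $r+2\epsilon<r^*$. Near any point $(\ell,t)$ of the segment $R\ell+t=r$, $\ell,t\ge0$, it is bounded by $\mathbf M(\ell+\epsilon/R,t+\epsilon)$, which is finite by the definition of $r^*$. By compactness the integrand in \eqref{beta} is bounded.

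Suppose $r>r^*$. If $r>R\ell+A(\ell)$ for some $\ell$, then $(1-u)r/R>\ell$ and $ur>A(\ell)$ on an interval of $u$, where the integrand is infinite. Otherwise $r>R/b$. By nondegeneracy some $\Phi_p$ with $M_p>0$ has radius exactly $1/b$, so the integrand is infinite for all small $u>0$.
\end{proof}

\begin{prop}\label{upper}
Fix $s$, $R$, all $k_p$, $\mu_{p,e}$ and $M_p$, and the values $H_p(0)$ for $k_p=1$, and suppose the system is nondegenerate. The remaining Taylor coefficients of the $H_p$ can be chosen, subject to Assumption \ref{bound}, so that $\gamma$ has Borel radius at most $r^*$. They can be chosen real if the fixed data are real.
\end{prop}

\begin{proof}
We have $T_{\mu_{p,e}}^n1=c_{p,e}^{(n)}x^n+O(x^{n+1})$. So for $N\ge2$
\[
 [x^N]\gamma^j=Z^j_N+\sum_{p\in\cP_j,\ k_p+|\alpha|=N}h_{p,\alpha}\prod_ec_{p,e}^{(\alpha_e)},
\]
where $Z^j_N$ depends only on the $h_{p,\alpha}$ with $k_p+|\alpha|<N$. Inductively in $N$, give each new $h_{p,\alpha}$ the largest modulus allowed, and choose its argument so that all nonzero terms on the right have the same argument. Then
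\[
 \sum_j\big|[x^N]\gamma^j\big|\ge\sum_{k_p+n=N}M_p\Phi_{p,n}\,n!\,R^{-n},
\]
and Lemma \ref{S radius} applies.
\end{proof}

\subsection{The lower bound}

We must show that the subleading logarithms, which contain the unknown $\gamma$, do not reduce the radius. Fix $0<r<r^*$. For a parameter $a\ge1$ put
\begin{equation}\label{norm a}
 \omega_i=(a)_i\,r^{-i},\qquad \|f\|=\sum_i|f_i|/\omega_i .
\end{equation}
Since $\omega_{i+i'}\ge\omega_i\omega_{i'}$, this norm is submultiplicative. The norm of a vector of series is the largest norm of a component. For series in $x$ and $L$ we use
\[
 \Big\|V_0+\sum_{n\ge1,\,i\ge0}V_{n,i}(xL)^nx^i\Big\|_\ell=|V_0|+\sum_{n\ge1,\,i\ge0}\frac{|V_{n,i}|}{W_{n,i}}\ell^n,
 \qquad W_{n,i}=\binom{n-1+i}{i}\omega_i .
\]
Vandermonde's identity gives $W_{n+n',i+i'}\ge W_{n,i}W_{n',i'}$, so $\|\cdot\|_\ell$ is also submultiplicative.

\begin{lemma}\label{LL}
Let $\ell_0<1/b$ and $\delta>0$. There is an $\epsilon>0$, independent of $a$, such that if $y$ has constant term $y_0$ and $\|y-y_0\|\le\epsilon$, then
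\[
 \prod_e\|U_{\mu_{p,e}}\|_\ell\le e^{\delta k_p}\Phi_p(\ell)\qquad\text{for all $p$ and all } 0\le\ell\le\ell_0 .
\]
\end{lemma}

\begin{proof}
We have $\log U_{\one_j}=\sum_{n\ge1}\frac{L^n}{n!}(\beta\partial_x)^{n-1}\gamma^j=\sum_{n\ge1}(xL)^nd_n(x)$, where
\[
 d_1=y^j,\qquad d_{n+1}=\frac{s\cdot y}{n+1}\,(n+x\partial_x)d_n .
\]
The weights satisfy $W_{1,i}=\omega_i$, $(n+i)/W_{n+1,i}=n/W_{n,i}$, and $W_{n,i+i'}\ge W_{n,i}\,\omega_{i'}$. By induction,
\[
 \sum_i\big|[x^i]d_n\big|/W_{n,i}\le\frac1n\|y^j\|\,\|s\cdot y\|^{n-1}.
\]
The term $i=0$ on the left equals $|y_0^j|b^{n-1}/n$. The constant terms of the $d_n$ make up $\log U^0_{\one_j}$, where $U^0_\mu=\sum_n(\mu\cdot y_0)^{(n)}(xL)^n/n!$ is the series obtained when $y=y_0$. Hence
\[
 \|\log U_{\one_j}-\log U^0_{\one_j}\|_\ell\le\sum_{n\ge1}\frac{\ell_0^n}{n}\Big((|y_0^j|+\epsilon)(b+|s|\epsilon)^{n-1}-|y_0^j|\,b^{n-1}\Big).
\]
As $b\ell_0<1$, this is at most $\delta/K$ for small $\epsilon$. Exponentiating gives $\|U_\mu\|_\ell\le e^{\delta|\mu|/K}\|U^0_\mu\|_\ell$. Now multiply over $e$ and use \eqref{exponents}.
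\end{proof}

\begin{prop}\label{lower}
The Borel radius of $\gamma$ is at least $r^*$.
\end{prop}

\begin{proof}
Choose $r<r_1<r_2<r^*$. Take $\epsilon$ from Lemma \ref{LL} with $\ell_0=r_1/R$ and $e^\delta=r_2/r_1$. Let $y$ be any series as in that lemma and write $\prod_e\|U_{\mu_{p,e}}\|_\ell=\sum_nu_{p,n}\ell^n$.

Consider the contribution of a primitive $p$, with $k=k_p$, to $\Psi(y)$. A monomial $\prod_e(xL_e)^{\alpha_e}x^{i_e}$ of $\prod_eU_{\mu_{p,e}}(x,L_e)$ is sent to $\partial^\alpha H_p(0)\,x^{N-1+i}$, where $n=|\alpha|$, $i=\sum_ei_e$ and $N=k+n$. Note that $i_e=0$ whenever $\alpha_e=0$. If $n\ge1$ then $\prod_{\alpha_e\ge1}W_{\alpha_e,i_e}\le W_{n,i}$, and
\[
 \frac{n!\,W_{n,i}}{\omega_{N-1+i}}=r^{N-1}\frac{n\,(i+1)_{n-1}}{(a+i)_{N-1}}
 \le\frac{n\,r^{N-1}}{(a+n-1)_k}\le\frac{N\,n!\,r^{N-1}}{a\,(N-1)!}.
\]
If $n=0$ and $k\ge2$ then the last expression bounds $1/\omega_{k-1}$. The terms with $n=0$ and $k=1$ add up to $y_0$. Since $r<r_1$, the last expression is at most $Ca^{-1}n!\,r_1^N/(N+1)!$, with $C$ depending only on $r$ and $r_1$. Therefore
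\[
 \|\Psi(y)-y_0\|\le\frac Ca\sum_{p,n}M_pu_{p,n}\frac{n!}{R^n}\frac{r_1^{k_p+n}}{(k_p+n+1)!}
 \le\frac Ca\int_0^1\mathbf M\Big(\frac{(1-u)r_1}{R},ur_2\Big)du\le\frac Ca\,\mathbf S(r_2).
\]
For the second inequality we wrote the sum as an integral, as in \eqref{beta}, and applied Lemma \ref{LL}. By Lemma \ref{S radius} we can take $a$ so large that $C\,\mathbf S(r_2)/a\le\epsilon$. Then all iterates of $\Psi$ starting from $y_0$ satisfy $\|y-y_0\|\le\epsilon$, and so does their coefficientwise limit. Thus $[x^n]y=O((a)_nr^{-n})$, and the Borel radius is at least $r$.
\end{proof}

\begin{thm}\label{radius thm}
Under Assumption \ref{bound} every anomalous dimension has Borel radius at least $r^*$. In particular a Lipatov bound for the primitives implies one for the anomalous dimensions. For every nondegenerate choice of exponents, bounds and one loop values there are Mellin transforms for which the Borel radius of $\gamma$ is exactly $r^*$.
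\end{thm}

\begin{proof}
Combine Propositions \ref{upper} and \ref{lower}.
\end{proof}

\subsection{Special cases}

\begin{cor}\label{simple}
Suppose that $\cP$ is finite, or that each primitive has one insertion place, or that for each $p$ the nonzero $c_{p,e}$ have the same argument. Then $r^*=\min\{A,R/b\}$.
\end{cor}

\begin{proof}
In the first case $A(\ell)=\infty$. In the other two $\sum_e|c_{p,e}|=bk_p+O(1)$, so \eqref{Phi bounds}, or its analogue for $b=0$, gives $A(\ell)=A(1-b\ell)$.
\end{proof}

\begin{example}
Take one insertion place and $H_p=P^j_k/(1-\rho)$ for the $k$ loop primitive of the amplitude $j$. Since $x^kT_{\one_j+ks}=T_{\one_j}x^k$ as operators, the equation $\gamma=x\Psi(y)$ becomes
\[
 \gamma^j=\sum_kP^j_kx^k+(\gamma^j)^2+(s\cdot\gamma)\,x\partial_x\gamma^j .
\]
Up to sign conventions this is the system of \cite{KY,Y}. Here $R=1$, and we recover their bound $\min\{A,1/b\}$. Under their positivity assumptions no cancellation occurs, so these are the extremal Mellin transforms of Proposition \ref{upper}.
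\end{example}

\begin{example}\label{mixed}
Take two amplitudes, with $s=(1,1)$ and $y_0=(1,-1)$, so that $b=0$. Give each amplitude one primitive at each loop order $k$, with $M_p=k!\,A^{1-k}$ and with $2k+1$ insertion places which each receive a single Green function. Then $\Phi_p(\ell)=e^{(2k+1)\ell}$ and $A(\ell)=Ae^{-2\ell}$. For $A>R/2$ we get
\[
 r^*=\frac R2\Big(1+\log\frac{2A}{R}\Big)<A=\min\{A,R/b\}.
\]
This radius is attained. So the nearest singularity need not be at the instanton radius or at the first renormalon.
\end{example}

\section{Beyond the radius of convergence}\label{beyond}

From now on $\cP$ is finite. If $b_1=0$ then $\hat\gamma$ is entire by Corollary \ref{simple}, so suppose $b_1\ne0$. Rescaling $x$, we take $b_1=1$ in the proofs. Then
\begin{equation}\label{E}
 T_\mu=\vartheta+E_\mu,\qquad E_\mu f=(s\cdot y-1)\,\vartheta f+x\,(\mu\cdot y)f,
\end{equation}
where $s\cdot y-1$ has no constant term.

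\subsection{The poles of the Mellin transforms}

\begin{assume}\label{poles}
Each $H_p$ is a finite sum of functions, each of which is holomorphic, for some numbering $1,\dots,m$ of the insertion places, on
\[
 \{\rho\in\C^m:\ \rho_i+\rho_{i+1}+\dots+\rho_{i'}\notin\Z\smallsetminus\{0\}\text{ for all }i\le i'\}.
\]
\end{assume}

The numbering may differ from one summand to another. The property is preserved on setting a variable to zero or replacing it by a sum of variables, so an edge may carry no insertion place or several.

Consider a connected massless graph with $m$ edges, in even dimension, with a momentum $q^2=1$ entering at one vertex and leaving at another. Let $\mathcal U$ and $\mathcal F$ be its Symanzik polynomials. If the propagators have powers $n_e-\rho_e$ with $n_e\in\Z_{\ge1}$, its Feynman integral has the form
\begin{equation}\label{parametric}
 F(\rho)=\frac{\Gamma(i_0-\sigma)}{\prod_e\Gamma(n_e-\rho_e)}
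 \int_{\mathbb P^{m-1}_{>0}}\Big(\frac{\mathcal F}{\mathcal U}\Big)^{\sigma}\prod_e\alpha_e^{-\rho_e}\,
 \frac{\mathcal N(\alpha)}{\mathcal U^{i_1}\mathcal F^{i_2}}\,d\Omega .
\end{equation}
Here $i_0,i_1,i_2$ are integers, $\mathcal N$ is a homogeneous polynomial, and $d\Omega$ is the projective volume form. Tensor numerators give finite sums of such terms. For a scalar graph, convergence of the integral at $\rho=0$ says that there is no ultraviolet or infrared subdivergence. The proof of the next statement is the sector argument of Hepp and Speer \cite{Sp}; see also \cite{BS}.

\begin{prop}\label{feynman}
If the integral in \eqref{parametric} converges absolutely at $\rho=0$, then $H=\sigma F$ satisfies Assumption \ref{poles}.
\end{prop}

\begin{proof}
The prefactor times $\sigma$ has poles only where $\sigma\in\Z\smallsetminus\{0\}$. Split the integral according to the order of the $\alpha_e$. In the sector $\alpha_1\le\dots\le\alpha_m=1$ put $\alpha_e=t_e\cdots t_{m-1}$ with $t\in[0,1]^{m-1}$. Let $u_i$ be the loop number of the subgraph with edges $1,\dots,i$. Every spanning tree omits at least $u_i$ of these edges, and the greedy spanning tree omits exactly $u_i$ for every $i$. So $\mathcal U$ is $\prod_it_i^{u_i}$ times a polynomial which is at least $1$ on the cube. Now $\mathcal F$ is the polynomial $\mathcal U$ of the graph with the two external vertices identified, so the same holds for it with exponents $u_i$ or $u_i+1$.

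The integrand is therefore $\prod_it_i^{q_i-1-\sigma_i}$ times a function which is smooth on the closed cube and entire in $\rho$. Here $q_i\in\Z$, and $\sigma_i$ is either $\rho_1+\dots+\rho_i$ or $-(\rho_{i+1}+\dots+\rho_m)$. If we include in the first factor the largest monomial in $t$ dividing $\mathcal N$, then convergence forces $q_i\ge1$. Repeated integration by parts in each $t_i$ continues the integral to $\C^m$, with poles only where some $\sigma_i$ is a positive integer.
\end{proof}

Treating each summand in Assumption \ref{poles} as a separate primitive, we may suppose that there is one summand and that the places are numbered accordingly. Put $\eta_i=\rho_1+\dots+\rho_i$ and $\eta_0=0$, and write $H_p(\rho)=\tilde H_p(\eta)=\sum_n\tilde h_{p,n}\eta^n$. Then $\tilde H_p$ is holomorphic wherever no difference $\eta_i-\eta_{i'}$ is a nonzero integer. Dropping the index $p$, put $\bar\mu_i=\mu_1+\dots+\mu_i$.

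\begin{lemma}\label{ordered}
$\displaystyle\sum_\alpha h_\alpha\prod_e\big(T_{\mu_e}^{\alpha_e}1\big)=\sum_n\tilde h_n\,T_{\bar\mu_m}^{n_m}\cdots T_{\bar\mu_1}^{n_1}1$.
\end{lemma}

\begin{proof}
Both sides are linear in $H$, so it suffices to take $H=\exp\sum_i\ell_i\eta_i$ with indeterminates $\ell_i$. The left side is then $\prod_eU_{\mu_e}(x,\ell_e+\dots+\ell_m)$ and the right side is $e^{\ell_mT_{\bar\mu_m}}\cdots e^{\ell_1T_{\bar\mu_1}}1$. They agree by \eqref{flow} and induction on $m$.
\end{proof}

\subsection{Admissible paths}

\begin{definition}
A $C^1$ path $\lambda:[0,1]\to\C$ with $\lambda(0)=0$ is \emph{admissible} if no difference $\lambda(u)-\lambda(t)$ is a nonzero integer. The admissible paths form an open subset of the complex Banach space of $C^1$ paths starting at $0$. Let $\cO$ be its connected component containing the constant path.
\end{definition}

The endpoint of an admissible path can be dragged anywhere in $\C\smallsetminus\Z$. The use of a flow to deform paths follows \cite{Sa}; here we need the flow to be periodic.

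\begin{lemma}\label{drag}
Let $\zeta:[0,1]\to\C\smallsetminus\Z$ be smooth with $|\zeta(0)|<1$. There is a continuous family $\lambda_\tau\in\cO$ with $\lambda_0(t)=t\zeta(0)$ and $\lambda_\tau(1)=\zeta(\tau)$.
\end{lemma}

\begin{proof}
Let $d$ be the distance from the image of $\zeta$ to $\Z$. Take a smooth $\Z$-periodic function $\chi:\C\to[0,1]$ with $\chi(0)=1$ which vanishes at distance $\ge d$ from $\Z$. The flow $\varphi_\tau$ of the vector field $\zeta'(\tau)\chi(w-\zeta(\tau))$ consists of diffeomorphisms of $\C$. They commute with integer translations, fix $0$, and send $\zeta(0)$ to $\zeta(\tau)$. Put $\lambda_\tau=\varphi_\tau\circ\lambda_0$. If $\lambda_\tau(u)=\lambda_\tau(t)+n$ with $n\in\Z$, then $\lambda_0(u)=\lambda_0(t)+n$, so $n=0$. Finally $\lambda_0$ is joined to the constant path by scaling.
\end{proof}

\subsection{The equation on a path}

Let $\cV$ be the space of sums $f=f_0+\hat f$ of a \emph{function} $f_0\in C[0,1]$ and a \emph{kernel} $\hat f(u,t)$ which is continuous on $0\le t\le u\le1$. A path $\lambda$ makes $\cV$ an associative algebra under Volterra composition: $(fg)_0=f_0g_0$ and
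\[
 \widehat{fg}(u,t)=f_0(u)\hat g(u,t)+\hat f(u,t)g_0(t)+\int_t^u\hat f(u,v)\,\hat g(v,t)\,\lambda'(v)\,dv .
\]
Let $x\in\cV$ be the kernel identically equal to $1$. Regard $\lambda$ as a function and put $\vartheta f=\lambda f-f\lambda$. Thus $\vartheta$ kills functions and multiplies kernels by $\lambda(u)-\lambda(t)$.

We use exponential weights, as is usual for differential equations \cite{Co}. For $B>\sup|\lambda'|$ and $\nu\ge1$ put
\begin{equation}\label{norm nu}
 \|f\|_\nu=\sup|f_0|+\frac{8B}{\nu}\sup|\hat f(u,t)|\,(1+\nu(u-t))^2e^{-\nu(u-t)} .
\end{equation}
These norms are complete and equivalent to each other. They are submultiplicative because
\[
 \int_0^d\frac{dv}{(1+\nu v)^2(1+\nu(d-v))^2}\le\frac{8}{\nu(1+\nu d)^2}.
\]
Any fixed kernel, in particular $x$, has norm $O(1/\nu)$.

Let $Y$ be the set of $y\in\cV^\cR$ whose function part is the constant $y_0$. For $y\in Y$ define $E_\mu$ and $T_\mu$ on $\cV$ by \eqref{E}. The operator norm of $E_\mu$ tends to $0$ as $\nu\to\infty$. So for $w$ off the path a Neumann series gives the inverse
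\[
 J_\mu(w)=(w-\lambda-E_\mu)^{-1},
\]
where $w-\lambda$ acts by left multiplication. It is holomorphic in $w$ and takes kernels to kernels.

Let $\lambda$ be admissible. Choose an open neighbourhood $D$ of its image in which no two points differ by a nonzero integer. Choose a cycle $\mathcal C$ in $D$ which avoids the path, winds once around each of its points, and does not wind around any point outside $D$. Define
\begin{equation}\label{Psi lambda}
 \Psi_\lambda(y)^j=\sum_{p\in\cP_j}x^{k_p-1}\int_{\mathcal C^{m}}\big(J_{\bar\mu_m}(w_m)\cdots J_{\bar\mu_1}(w_1)1\big)\,
 \tilde H_p(w_1-\lambda,\dots,w_m-\lambda)\prod_i\frac{dw_i}{2\pi\mathrm i}.
\end{equation}
The last factor is a function, multiplying on the right. By Assumption \ref{poles} it is holomorphic for $w\in D^m$. So by Cauchy's theorem $\Psi_\lambda$ does not depend on $D$ or $\mathcal C$.

\begin{lemma}\label{fixed}
$\Psi_\lambda$ has a unique fixed point $y_\lambda\in Y$, and $\lambda\mapsto y_\lambda$ is holomorphic on $\cO$.
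\end{lemma}

\begin{proof}
Let $\lambda$ range over a ball so small that the same $B$, $D$ and $\mathcal C$ serve throughout, with $(w_i-\lambda)^{-1}$ and the $\tilde H_p$ in \eqref{Psi lambda} uniformly bounded. Constants $C$ will be independent of $\nu$.

If $\|y-y_0\|_\nu<\epsilon\le1$ then $\|E_\mu\|_\nu\le C(\epsilon+1/\nu)$ for the finitely many $\mu$ involved. Fix $\epsilon$ small. For all large $\nu$ the Neumann series then converge uniformly and $\|J_\mu(w)\|_\nu\le C$ on $\mathcal C$. The product of $\cV$ is affine in $\lambda$, so $\Psi_\lambda(y)$ is jointly holomorphic in $\lambda$ and $y$.

If $f$ is a function then, since $\vartheta$ kills functions,
\[
 J_\mu(w)f-(w-\lambda)^{-1}f=J_\mu(w)\big(x\,(\mu\cdot y)(w-\lambda)^{-1}f\big),
\]
which is a kernel of norm at most $C\|f\|_\nu/\nu$. Hence the bracket in \eqref{Psi lambda} is $\prod_i(w_i-\lambda)^{-1}$ plus a kernel of norm at most $C/\nu$. The first part contributes $x^{k_p-1}H_p(0)$. It follows that $\Psi_\lambda(y)\in Y$ and $\|\Psi_\lambda(y)-y_0\|_\nu\le C/\nu$.

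By Cauchy's estimate the derivative in $y$ has norm at most $2C/(\nu\epsilon)$ on the ball $\|y-y_0\|_\nu\le\epsilon/2$. So for large $\nu$ the map $\Psi_\lambda$ is a contraction of this ball, uniformly in $\lambda$. Its iterates are holomorphic in $\lambda$ and converge uniformly to a fixed point. Any two given elements of $Y$ lie in the ball once $\nu$ is large, which gives uniqueness.
\end{proof}

\begin{lemma}\label{small}
Let $y$ be the formal fixed point of $\Psi$. For $\lambda$ near the constant path, $\hat y_\lambda(u,t)=\hat y(\lambda(u)-\lambda(t))$.
\end{lemma}

\begin{proof}
By Theorem \ref{radius thm}, $y$ is Gevrey-1. Let $\mathcal A$ be the Banach algebra of series with the norm \eqref{norm a} for $a=1$. On $\mathcal A$ both $x$ and $\vartheta$ have norm at most $r$. So we can choose $r<1/4$ such that $y\in\mathcal A^\cR$ and every $T_{\bar\mu_i}$ has norm at most $1/8$. Suppose $\sup|\lambda|<r/4$. Then
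\[
 \iota f=f_0+\hat f(\lambda(u)-\lambda(t))
\]
defines a continuous map $\mathcal A\to\cV$. Checking on powers of $x$, it is an algebra homomorphism which respects $x$ and $\vartheta$. It therefore intertwines the operators $T_\mu$ built from $y$ and from $\iota y$.

Take $D=\{|w|<1/2\}$ and $\mathcal C=\{|w|=1/4\}$. We have $(w-\lambda-E_\mu)f=f\,(w-\lambda)-T_\mu f$, and $T_\mu$ commutes with right multiplication by functions. As $|w-\lambda|\ge3/16$ on $\mathcal C$, it follows that
\[
 J_{\bar\mu_m}(w_m)\cdots J_{\bar\mu_1}(w_1)1=\sum_n\iota\big(T_{\bar\mu_m}^{n_m}\cdots T_{\bar\mu_1}^{n_1}1\big)\prod_i(w_i-\lambda)^{-n_i-1},
\]
with uniform convergence. In \eqref{Psi lambda}, Cauchy's formula replaces the last product by $\tilde h_{p,n}$. Since $\tilde h_{p,n}=O(4^{|n|})$, the right side of Lemma \ref{ordered} converges in $\mathcal A$. Hence $\Psi_\lambda(\iota y)=\iota\Psi(y)=\iota y$, and so $\iota y=y_\lambda$.
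\end{proof}

\begin{thm}\label{resurgence thm}
Suppose that $\cP$ is finite, $b_1\neq0$, and Assumption \ref{poles} holds, as it does for the Feynman integrals of Proposition \ref{feynman}. Then each $\gamma^j$, and each $G^j(\cdot,L)$ with $L\in\C$, is $b_1^{-1}\Z$-resurgent.
\end{thm}

\begin{proof}
Take $b_1=1$. Let $f$ be $xy^j$ or $e^{LT_{\one_j}}1$, and let $f_\lambda\in\cV$ be the same expression built from $y_\lambda$. By Lemma \ref{fixed}, $\Theta(\lambda)=\hat f_\lambda(1,0)$ is holomorphic on $\cO$. Near the constant path $f_\lambda=\iota f$ by Lemma \ref{small}, so there $\Theta(\lambda)=\hat f(\lambda(1))$.

The derivative of $\Theta$ in any direction which fixes the endpoint thus vanishes near the constant path. By the identity theorem it vanishes on all of $\cO$. Consequently, on any ball in $\cO$, $\Theta$ is a holomorphic function of $\lambda(1)$ alone. Along a continuous family of paths these germs are analytic continuations of one another. By Lemma \ref{drag} they continue $\hat f$ along every path in $\C\smallsetminus\Z$ which starts near $0$.
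\end{proof}

\section{Borel summation}\label{summation}

We keep $\cP$ finite and $b_1=1$, and replace Assumption \ref{poles} by a growth condition.

\begin{assume}\label{growth}
There is a set $S$, the union of an open disc about $0$ and an open sector containing the ray $\arg\rho=\theta$, such that each $H_p$ is holomorphic on $S^{m_p}$ and satisfies $|H_p(\rho)|\le C\prod_e(1+|\rho_e|)^\delta$ there, for some $0\le\delta<1$.
\end{assume}

The contour representation in the following proof is essentially the one which Bellon and Clavier \cite{BC1} use for the Wess-Zumino model.

\begin{thm}\label{summation thm}
Under Assumption \ref{growth} each $\gamma^j$ is Borel summable in the direction $\theta$.
\end{thm}

\begin{proof}
Take sets $S\supset S_1\supset S_2$ of the same shape, shrinking the disc and both sides of the sector at each step, and let $\mathcal C=\partial S_1$. Then $|w-\zeta|\ge c(1+|w|+|\zeta|)$ for $w\in\mathcal C$ and $\zeta\in S_2$, with $c>0$. Let $\mathcal B$ consist of the series whose Borel transforms are holomorphic on $S_2$ with
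\[
 \|f\|=|f_0|+\frac8\nu\sup_{S_2}|\hat f(\zeta)|(1+\nu|\zeta|)^2e^{-\nu|\zeta|}<\infty .
\]
As with \eqref{norm nu}, this is a Banach algebra and $\|x\|=O(1/\nu)$. For $w\in\mathcal C$ we have $\|(w-\vartheta)^{-1}\|\le C/|w|$ and $\|\vartheta(w-\vartheta)^{-1}\|\le C$, uniformly in $\nu$.

Let $y$ have constant term $y_0$ and satisfy $\|y-y_0\|\le\epsilon$. By \eqref{E}, $\|E_\mu(w-\vartheta)^{-1}\|\le C(\epsilon+1/\nu)\le1/2$ for a fixed small $\epsilon$ and all large $\nu$. So $\|(w-T_\mu)^{-1}\|\le C/|w|$, and the formal series
\[
 \psi_\mu(w)=\sum_{n\ge1}w^{-n-1}T_\mu^n1=w^{-1}(w-T_\mu)^{-1}(x\,\mu\cdot y)
\]
lies in $\mathcal B$ with norm at most $C/(\nu|w|^2)$. For $I\subseteq\{1,\dots,m\}$ let $H^I$ be $H$ with the variables outside $I$ set to zero. Then
\[
 \sum_\alpha h_\alpha\prod_e\big(T_{\mu_e}^{\alpha_e}1\big)=H(0)+\sum_{I\ne\emptyset}\int_{\mathcal C^I}H^I(w)\prod_{e\in I}\psi_{\mu_e}(w_e)\frac{dw_e}{2\pi\mathrm i}.
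\]
Indeed, since $\delta<1$, the integrals converge in $\mathcal B$, and each coefficient in $x$ can be evaluated by closing the contours in $S_1$ and taking residues at $0$.

It follows that $\|\Psi(y)-y_0\|\le C/\nu\le\epsilon$ for large $\nu$. So the iterates of $\Psi$ starting from $y_0$ are bounded in $\mathcal B^\cR$. By Montel's theorem their coefficientwise limit lies in $\mathcal B^\cR$, and hence so does $\gamma$.
\end{proof}

\section{Examples}\label{examples}

Both examples are single equations with a single one loop primitive which has two insertion places. They use the function
\[
 H_0(\rho_1,\rho_2)=\frac{\Gamma(1+\rho_1)\Gamma(1+\rho_2)\Gamma(1-\sigma)}{\Gamma(1-\rho_1)\Gamma(1-\rho_2)\Gamma(1+\sigma)},\qquad\sigma=\rho_1+\rho_2 .
\]

\begin{lemma}\label{H0}
$H_0$ and $H_0/(1+\sigma)$ satisfy Assumption \ref{poles}. They satisfy Assumption \ref{growth} for $0<|\theta|<\pi/2$.
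\end{lemma}

\begin{proof}
The first claim is clear. For the second we may take $\theta>0$, by complex conjugation. Let $g(w)=(e^{2\pi\mathrm iw}-1)/(2\pi\mathrm iw)$ and let $\mathrm B$ be the Euler beta function. The reflection formula gives
\[
 H_0=(1+\sigma)^2\,\mathrm B(1+\rho_1,1+\rho_2)^2\,\frac{g(\rho_1)g(\rho_2)}{g(\sigma)} .
\]
Take the sector of $S$ strictly inside the first quadrant. Take the radius $d<1/2$ of its disc so small that $S+S$ has positive distance from $\Z\smallsetminus\{0\}$. On $S+S$ the function $|g(w)|$ is comparable to $1/(1+|w|)$, so the last factor is bounded, as is $1/(1+\sigma)$. Also
\[
 |\mathrm B(1+\rho_1,1+\rho_2)|\le \mathrm B\big(1+\max_e\operatorname{Re}\rho_e,\,1-d\big)\le C(1+|\rho_1|+|\rho_2|)^{d-1}.
\]
So we may take $\delta=2d$.
\end{proof}

\subsection{The Wess-Zumino model}

The equation of \cite{BC1,Cl}, written for the inverse of the propagator, has $s=-3$, $\mu_1=\mu_2=-1$ and $H=-H_0/(1+\sigma)$. So $b_1=3$. Theorems \ref{resurgence thm} and \ref{summation thm} give an independent proof that its anomalous dimension is $\frac13\Z$-resurgent, and that it is Borel summable for $0<|\theta|<\pi/2$. In particular both lateral Borel sums exist for small positive coupling.

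\subsection{A toy which is not Borel summable}

By the one loop formula of \cite[Section 2.3.2]{Y}, the fermion bubble in two dimensions is
\[
 \int d^2k\,\frac{k\cdot(k+q)}{(k^2)^{1-\rho_1}((k+q)^2)^{1-\rho_2}}\bigg|_{q^2=1}=-\frac{\pi H_0}{\sigma}.
\]
Consider the equation with $s=1$, $\mu_1=\mu_2=1$ and $H=H_0$, for which $b_1=1$. Its anomalous dimension is $\Z$-resurgent and is summable for $0<|\theta|<\pi/2$.

\begin{prop}
This anomalous dimension is not Borel summable in any direction with $\cos\theta<0$.
\end{prop}

\begin{proof}
Let $\phi(z)=z^{-1}+\cdots$ be the series in $1/z$ with $\hat\phi(\zeta)=\Gamma(1-\zeta)/\Gamma(1+\zeta)$. Then $H_0(\rho_1,\rho_2)\hat\phi(\rho_1)\hat\phi(\rho_2)=\hat\phi(\sigma)$, so
\[
 \int_0^\zeta H_0(\xi,\zeta-\xi)\,\hat\phi(\xi)\,\hat\phi(\zeta-\xi)\,d\xi=\zeta\hat\phi(\zeta).
\]
This is the Borel transform of $H_0(\partial_{L_1},\partial_{L_2})\,\phi(z-L_1)\phi(z-L_2)|_{L_e=0}=-\phi'(z)$. Replace $z$ by $z-L$ and put $x=\phi(z)$. We find that $G=\phi(z-L)/x$ solves \eqref{dse2}. Hence $x^2y(x)=-\phi'(z)$, that is, $dz/dX=1/y$ where $X=1/x$.

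We use two standard facts \cite{Sa}. The series summable in a given direction form an algebra in which every series with nonzero constant term is invertible. Also, the formal maps $z\mapsto z+f(z)$, with $f\in\C[[1/z]]$ summable in that direction, form a group under composition.

Suppose $\gamma$ is summable in the direction $\theta$. Then so is $y$, since $\hat y=\hat\gamma'$, and so is $1/y$. We have $z=X+f(X)$ with $\hat f=-\widehat{(1/y)}/\zeta$, so $f$ is summable. The inverse map is $X=1/\phi(z)$, so $1/\phi-z$ is summable, and therefore $\phi$ is. But
\[
 |\hat\phi(\zeta)|=|\Gamma(1-\zeta)|^2\,\Big|\frac{\sin\pi\zeta}{\pi\zeta}\Big| .
\]
By Stirling's formula $\log|\hat\phi(\zeta)|\sim2\,|\operatorname{Re}\zeta|\log|\zeta|$ on every nonreal ray in the left half plane. So $\cos\theta\ge0$.
\end{proof}

Changing the sign of $H$ makes this toy asymptotically free. Summability then fails in every direction with $\cos\theta>0$, which are the directions one would use for positive coupling. This is the behaviour expected from 't~Hooft's argument \cite{tH}; see also \cite{BC2}.

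Two questions are left open. Theorem \ref{resurgence thm} says where the singularities can lie, but not that each one occurs in a given equation. It also assumes finitely many primitives, and Example \ref{mixed} indicates that for infinitely many the singular set will be more complicated than the sums of instantons and renormalons.

\end{document}
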